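\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\Der{{\rm Der}}
\def\Spec{{\rm Spec}\,}
\def\Tr{{\rm Tr}}
\def\CH{{\rm CH}}
\def\d{\delta}
\def\l{\lambda}
\def\L{\Lambda}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\der{\partial}
\def\gp{\mathfrak{p}}
\def\CA{{\cal A}}
\def\CZ{{\cal Z}}
\def\CS{{\cal S}}

\begin{document}

\title{Simple derivations of regular affine algebras in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a commutative algebra essentially of finite type over a field $k$ of characteristic zero, and suppose that $R$ is not a field. We prove that $R$ has a {\em simple} $k$-derivation iff $R$ is a regular domain and $\Omega_{R/k}$ has a free direct summand of rank one. Geometrically, a smooth irreducible affine variety that carries a nowhere vanishing vector field also carries one with {\em no} proper invariant subvariety. The field $k$ is arbitrary; in particular, it may be $\mathbb{Q}$. If $k$ is algebraically closed and $R$ is a finitely generated regular domain, the only obstruction is the top Chern class. If $k$ is not algebraic over $\mathbb{Q}$ and derivations are not required to be $k$-linear, there is no obstruction: as in prime characteristic, $R$ has a simple derivation whenever it is differentiably simple.

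$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item A family of unimodular derivations.
\item Estimates at valued points.
\item Zeros on the generic fibres and the trace obstruction.
\item Existence of a simple derivation.
\item Simple derivations of algebras essentially of finite type.
\end{enumerate}
\end{abstract}

%%%%%%%%%%%%%%%%%% SECTION 1 %%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Throughout, $k$ is a field of characteristic {\em zero} and $R$ is a commutative ring with $1\neq 0$.

An ideal $I$ of $R$ is {\em stable} under a derivation $\d$ if $\d(I)\subseteq I$. The derivation $\d$ is {\bf simple} if it has no stable ideals besides $0$ and $R$. The ring $R$ is {\em differentiably simple} if no other ideal is stable under all derivations at once. A $k$-algebra is {\em essentially of finite type} if it is a localization of a finitely generated one. For such algebras differential simplicity is well understood.

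\begin{theorem}\label{Seid}
({\em Posner} \cite{Posner}, {\em Seidenberg} \cite{Seid}) A $k$-algebra essentially of finite type is differentiably simple iff it is a regular domain.
\end{theorem}

In prime characteristic, the differentiably simple Noetherian rings are the truncated polynomial rings (Harper \cite{Harper}), and for them a single derivation always suffices (Yuan \cite{Yuan}). Bavula \cite{Bav} gave an explicit nilpotent simple derivation of each such ring and showed that, under a natural normalization, it is unique up to automorphisms. The present paper answers the corresponding existence question in characteristic zero: {\em which of the rings in Theorem \ref{Seid} have a simple derivation?} For a $k$-algebra $R$ and $\d\neq0$, the Ore extension $R[t;\d]$ is a simple ring iff $\d$ is simple (\cite{GW}, Proposition 2.1). So the question also asks for the coefficient rings of simple Ore extensions.

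Hart \cite{Hart} proved that regular {\em local} rings essentially of finite type have simple derivations, and that the coordinate ring of the $2$-sphere over $\mathbb{Q}$ has none. For finitely generated algebras, simple derivations have been constructed on particular classes of rings, above all on polynomial rings and rings derived from them; see \cite{Archer, Jordan, Cout, BLL, SS}. The strongest general result known to us is due to Coutinho and Levcovitz \cite{CL}: every regular affine domain over $\mathbb{C}$ is simple with respect to some {\em pair} of derivations. There are also theorems saying that very general foliations or vector fields of large degree have no proper invariant subvarieties of {\em positive} dimension (Jouanolou \cite{Jou}, Coutinho and Pereira \cite{CP}, Jaoui \cite{Jaoui}). They do not produce simple derivations, because general vector fields of large degree have zeros. Moreover, ``very general'' excludes countably many subvarieties of the parameter space, which may contain all points over a countable field.

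We call a derivation $v$ {\bf unimodular} if $v(R)$ generates the unit ideal, that is, if the vector field $v$ vanishes nowhere. The ideal $R\d(R)$ is always $\d$-stable, so a nonzero simple derivation is unimodular. Our main theorem says that this is the only obstruction.

\begin{theorem}\label{main}
Let $R$ be a $k$-algebra essentially of finite type which is not a field. The following statements are equivalent.
\begin{enumerate}
\item $R$ has a simple $k$-derivation.
\item $R$ is a regular domain and has a unimodular $k$-derivation.
\item $R$ is a regular domain and $\Omega_{R/k}$ has a direct summand isomorphic to $R$.
\end{enumerate}
\end{theorem}

Here are its main consequences. {\em Let $R$ be a regular domain essentially of finite type over $k$.}
\begin{itemize}
\item (Corollary \ref{ring}) {\em If $k$ is not algebraic over $\mathbb{Q}$, then $R$ has a simple derivation (not necessarily $k$-linear).} If $k$ is algebraic over $\mathbb{Q}$, all derivations are $k$-linear and Theorem \ref{main} decides the question.
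\item (Corollary \ref{chern}) {\em If $k$ is algebraically closed and $R$ is finitely generated of dimension $n\geq1$, then $R$ has a simple $k$-derivation iff $c_n(\Omega_{R/k})=0$ in the Chow group $\CH^n(\Spec R)$. This holds for all smooth affine complete intersections and all smooth affine uniruled varieties.}
\item (Corollary \ref{examples}) {\em The algebra $R[t]$ always has a simple $k$-derivation. The coordinate ring of the real $n$-sphere has a simple $\mathbb{R}$-derivation iff $n$ is odd.}
\item (Corollary \ref{BB}) {\em All regular affine $\overline{\mathbb{Q}}$-domains of dimension $n\geq 2$ have simple derivations iff $\CH^n(X)=0$ for all smooth affine $n$-folds $X$ over $\overline{\mathbb{Q}}$.} This vanishing is predicted by the Bloch--Beilinson conjectures.
\end{itemize}

The difficulty in Theorem \ref{main} is that subvarieties of all degrees have to be excluded by finitely many choices, and no zero may be created on the way. Given a unimodular derivation, we choose functions $z_1,\ldots,z_n$, put $x:=z_n$, and construct a unimodular derivation
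$$\d=\xi_n+\L_{n-1}(x)\Bigl(\xi_{n-1}+\cdots+\L_2(x)\bigl(\xi_2+\L_1(x)\xi_1\bigr)\cdots\Bigr),$$
where $\xi_l$ annihilates $z_{l+1},\ldots,z_n$ and the polynomials $\L_l$ have rapidly increasing degrees. An invariant subvariety of codimension $j$ turns out to be generically finite over the coordinates $z_{j+1},\ldots,z_n$. We do not bound its degree. Instead we show that the {\em traces} of functions of small degree lie in a fixed finite dimensional space. Near $x=\infty$ the sheets of the subvariety are very close to zeros of a fixed vector field. The bound on traces forces their first order displacements from these zeros to cancel, and for general $\xi_l$ they do not.

The picture of solutions that follow a slow manifold and are obstructed at its turning points is taken from singular perturbation theory \cite{Wasow}, and the use of traces is in the spirit of Abel's theorem. The proof itself is algebraic.

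Section 2 introduces the family in which $\d$ is chosen. Section 3 contains the estimates that bound the traces. In Section 4 we prove that the displacements do not cancel (Proposition \ref{good}). The simple derivation is constructed in Section 5 (Theorem \ref{exist}). Theorem \ref{main} and the corollaries are deduced in Section 6.

%%%%%%%%%%%%%%%%%% SECTION 2 %%%%%%%%%%%%%%%%%%%%%%%%

\section{A family of unimodular derivations}

In Sections 2--5, $R$ is a finitely generated regular $k$-domain of dimension $n\geq2$, $X:=\Spec R$, and $v\in\Der_k(R)$ is unimodular. Fix $\omega\in\Omega_{R/k}$ with $\omega(v)=1$. Fix generators $y_1,\ldots,y_s$ of $R$, and let $R_d$ be the span of the monomials in them of degree $\leq d$.

A closed subset of $X$ is {\em $\d$-invariant} if its ideal is $\d$-stable. In characteristic zero the minimal primes over a stable ideal are stable \cite{Seid}. Hence the components of an invariant set are invariant, and $\d$ is simple iff it has no nonzero stable prime ideal.

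A property holds for a {\em general} element of a finite dimensional affine space if it holds on a nonempty Zariski open subset. If the space is defined over $k$, then a nonempty open subset defined over an extension $K$ of $k$ contains all $k$-points of a nonempty open subset defined over $k$ (expand a nonzero polynomial in a $k$-basis of $K$). As $k$ is infinite, general elements can always be chosen over $k$.

Let $z_1,\ldots,z_n$ be general elements of $R_{n+1}$, and put
$$x:=z_n,\qquad \vp:=v(x),\qquad Y:=\Spec R/(\vp).$$
The scheme $Y$ may be empty. For $1\leq l\leq n$, let $\Sigma_l$ consist of the points of $X$ where $dz_l,\ldots,dz_n$ are linearly dependent, together with the points of $Y$ where $\omega,dz_l,\ldots,dz_n$ are linearly dependent. These sets are closed, $\Sigma_1\supseteq\cdots\supseteq\Sigma_n$, and $Y\subseteq\Sigma_1$.

\begin{lemma}\label{coord}
\begin{enumerate}
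\item $Y$ is a smooth hypersurface and contains no nonempty $v$-invariant closed subset, even over $\overline{k}$.
\item $\Sigma_l$ has codimension $\geq l$ in $X$.
\item If $n\geq3$, then $\omega,d\vp,dz_3,\ldots,dz_n$ are linearly independent on a dense open subset of $Y$.
\end{enumerate}
\end{lemma}

{\it Proof}. We work over $\overline{k}$. At a fixed point $P$, the $(n+1)$-jets of the $z_i$ can be prescribed arbitrarily. So a closed condition on these jets that has codimension $\geq r$ at every $P$ is satisfied, for general $z_i$, on a subset of $X$ of codimension $\geq r$.

1. Since $v(P)\neq0$, the condition $\vp(P)=0$, $d\vp(P)=0$ has codimension $n+1$. So does the condition $v(x)(P)=\cdots=v^{n+1}(x)(P)=0$, which holds at each point of a $v$-invariant subset of $Y$.

2. Dependence of $dz_l,\ldots,dz_n$ has codimension $l$. The cotangent space at $P$ is the direct sum of $\overline{k}\omega$ and the annihilator of $v$. The condition $\vp(P)=0$ says that the first component of $dx$ is zero. Dependence of $\omega,dz_l,\ldots,dz_n$ involves only the second components and has codimension $l-1$. Together these two conditions have codimension $l$.

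3. Subject to $\vp(P)=0$, the covector $dx$ is arbitrary in the annihilator of $v$, and $d\vp,dz_3,\ldots,dz_{n-1}$ are arbitrary. So the points of $Y$ where independence fails have codimension $\geq2$ in $X$. $\Box$

In particular, $z_1,\ldots,z_n$ are algebraically independent and define an \'etale map $X\setminus\Sigma_1\to\mathbb{A}^n$. For $1\leq l\leq n-1$, consider the $R$-modules
$$D_l:=\{e\in\Der_k(R)\mid e(z_i)=0 \mbox{ for } i>l\},\qquad M_l:=\{e\in D_l\mid\omega(e)\in R\vp\},$$
and put $M:=M_{n-1}$. Every $\d\in v+M$ satisfies
\begin{equation}\label{unim}
\d(x)=\vp,\qquad \omega(\d)\equiv1 \bmod \vp .
\end{equation}
Therefore {\em all elements of $v+M$ are unimodular}.

Outside $\Sigma_{l+1}$, the module $D_l$ is the bundle of rank $l$ tangent to the fibres of $(z_{l+1},\ldots,z_n)$. Outside $Y$ we have $M_l=D_l$. Near a point of $Y\setminus\Sigma_{l+1}$, the bundle $D_l$ has a basis $\theta_1,\ldots,\theta_l$ with $\omega(\theta_1)=1$ and $\omega(\theta_i)=0$ for $i>1$, and the local sections of $M_l$ are the fields
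\begin{equation}\label{local}
e=\mu\vp\theta_1+p_2\theta_2+\cdots+p_l\theta_l
\end{equation}
with arbitrary functions $\mu,p_2,\ldots,p_l$. It follows that
\begin{equation}\label{Jl}
\mbox{the zero set of the ideal } J_l:=\{e(z_l)\mid e\in M_l\} \mbox{ lies in } \Sigma_l .
\end{equation}

\begin{lemma}\label{wl}
There are $w_l\in M_l$, $1\leq l\leq n-1$, such that for every $V\subseteq\{1,\ldots,n-1\}$ the functions $g_l:=w_l(z_l)$, $l\in V$, define a set of codimension $\geq|V|$ in $X$.
\end{lemma}

{\it Proof}. Suppose that $g_1,\ldots,g_{l-1}$ have been chosen. A minimal prime over an ideal generated by some of them has height $\leq l-1$. By (\ref{Jl}) and Lemma \ref{coord}.(2), it does not contain $J_l$. Choose $g_l\in J_l$ outside these finitely many primes. $\Box$

{\bf The generic fibres}. For $1\leq j\leq n-1$, let $K_j$ be an algebraic closure of $F_j:=k(z_{j+1},\ldots,z_n)$, and let
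$$X_j:=\Spec\bigl(R\otimes_{k[z_{j+1},\ldots,z_n]}K_j\bigr).$$
We regard $X_j$ as the closed subvariety of $X\otimes_kK_j$ given by the equations $z_i=\tau_i$, $i>j$, where $\tau_i$ is $z_i$ viewed as an element of $K_j$. Let $Y_j\subseteq X_j$ be given by $\vp=0$.

A closed subset of $X$ of codimension $r$, defined over $k$, meets $X_j$ in dimension $\leq j-r$. So $X_j$ misses $\Sigma_{j+1}$ and is smooth of pure dimension $j$. By generic smoothness, the map $(z_{j+1},\ldots,z_n):Y\to\mathbb{A}^{n-j}$ is smooth at the points of $Y_j$. Hence $Y_j$ is a smooth hypersurface of $X_j$. As the ideal $\omega(D_j)$ has no zeros on $Y_j$, there is $\beta_j\in D_j\otimes_kK_j$ with $\omega(\beta_j)=1$ on $Y_j$.

Fix a finite generating set of each module $M_j$. Let $E_j$ be the $k$-span of the products of these generators with elements of $R_d$, where $d\geq\max(4,n+1)$ is so large that
\begin{equation}\label{Ej}
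\vp R_1\beta_j\subseteq E_j\otimes_kK_j,\qquad 1\leq j\leq n-1.
\end{equation}
Put $E_n:=E_{n-1}$.

The next lemma removes the invariant subvarieties from one prescribed hypersurface. Similar dimension counts are used for generic inputs in control theory; cf. \cite{Sontag}.

\begin{lemma}\label{move}
Let $\d_0\in v+M$ and $0\neq q\in R$. For general $a\in E_n$, no prime ideal containing $q$ is stable under $\d_a:=\d_0+a$.
\end{lemma}

{\it Proof}. We work over $\overline{k}$. Let $W$ be a closed set of dimension $<n$. We prove by induction on $\dim W$ that, for general $a$, it contains no nonempty $\d_a$-invariant closed set. We may assume that $W$ is irreducible. Let $I$ be its ideal.

Suppose first that $I$ is stable under all elements of $M$. Then $I$ is not $v$-stable. Otherwise $W\not\subseteq Y$ by Lemma \ref{coord}.(1), and since $v$ and $M$ span the tangent space outside $Y$, we would have $\dim W=n$. Choose $g\in I$ with $v(g)\notin I$. Since $\d_a(g)\equiv v(g)\bmod I$, every invariant subset of $W$ lies in $W\cap\{v(g)=0\}$, and the induction hypothesis applies.

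In the remaining case, $\theta(g)\notin I$ for some $g\in I$ and one of the chosen generators $\theta$ of $M$. Fix $P\in W$ with $\theta(g)(P)\neq0$. We claim that the map
$$a\mapsto\bigl(\d_a(g)(P),\ldots,\d_a^n(g)(P)\bigr)$$
is a submersion. Given $a$, choose $y$ of degree $\leq1$ with $y(P)=0$ and $\d_a(y)(P)=1$. This is possible since $\d_a$ is unimodular. For $0\leq r<n$, the derivative of $\d_a^i(g)(P)$ in the direction $y^r\theta$ is
$$\sum_{\alpha=0}^{i-1}\d_a^{\alpha}\bigl(y^r\,\theta\d_a^{i-1-\alpha}(g)\bigr)(P).$$
It is $0$ for $i\leq r$ and $r!\,\theta(g)(P)$ for $i=r+1$, which proves the claim.

So the elements $a$ for which $P$ lies in an invariant subset of $W$ satisfy equations of codimension $n>\dim W$. These equations depend algebraically on $P$. Hence, for general $a$, all invariant subsets of $W$ lie in $W\cap\{\theta(g)=0\}$, and the induction hypothesis applies again. $\Box$

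%%%%%%%%%%%%%%%%%% SECTION 3 %%%%%%%%%%%%%%%%%%%%%%%%

\section{Estimates at valued points}

In this section we choose the leading terms of the fields $\xi_l$. All absolute values are non-archimedean and trivial on $k$.

{\it Definition}. A {\bf valued point} is a $k$-homomorphism $P:R\to L$, $u\mapsto u(P)$, into a field with an absolute value. Its {\em norm} is $\|P\|:=\max(1,|y_1(P)|,\ldots,|y_s(P)|)$.

Clearly, $|u(P)|\leq\|P\|^m$ for $u\in R_m$. When $P$ is understood we write $|u|$ for $|u(P)|$.

\begin{lemma}\label{growth}
There is an integer $c_0$ with the following property. For any positive integers $m_1,\ldots,m_{n-1}$ there are elements $f_l\in R_{m_l}$ and $0\neq q_j\in k[z_{j+1},\ldots,z_n]$ $(1\leq l,j\leq n-1)$, and a positive integer $C_0$, such that the following holds. Let $U\subseteq\{1,\ldots,n-1\}$ have $j$ elements, and let $P$ be a valued point with $q_j(P)\neq0$ and
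$$\|P\|>H_j(P)^{C_0},\quad\mbox{where}\quad H_j(P):=\max(1,|z_{j+1}|,\ldots,|z_n|,|q_j|^{-1}).$$
Then $|f_lg_l|\geq\|P\|^{m_l-c_0}$ for some $l\in U$.
\end{lemma}

{\it Proof}. Let $V\subseteq U$ and $j=|U|$. Present $R':=R\otimes_{k[z_{j+1},\ldots,z_n]}F_j$ as a quotient of the polynomial ring $F_j[y_1,\ldots,y_s]$. Let $I_V$ be the preimage of the ideal $(g_l\mid l\in V)$ of $R'$. Choose finitely many $p_i\in I_V$ whose leading forms $p_i^+$ generate the ideal of leading forms of $I_V$. In $R'$ we can write
\begin{equation}\label{pi}
p_i=\sum_{l\in V}r_{il}g_l,\qquad r_{il}\in F_j[y_1,\ldots,y_s].
\end{equation}
Choose $c_0\geq 2$ so that $\deg r_{il}\leq c_0-2$ for all $U,V,i,l$. This choice does not involve the $m_l$.

By Lemma \ref{wl}, the zero set of $I_V$ has dimension $\leq|U\setminus V|$. So the $p_i^+$ define a projective set of dimension $<|U\setminus V|$. Let $f_l$ be general forms of degrees $m_l$ in $y_1,\ldots,y_s$ with coefficients in $k$. Then, for all $U$ and $V$, the forms $p_i^+$ and $f_l$ $(l\in U\setminus V)$ have no common projective zero. The Nullstellensatz gives homogeneous identities over $F_j$,
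\begin{equation}\label{null}
y_\alpha^D=\sum_iA_{\alpha i}\,p_i^++\sum_{l\in U\setminus V}B_{\alpha l}f_l,\qquad 1\leq\alpha\leq s.
\end{equation}
Let $q_j$ be a common denominator of the coefficients of all the polynomials $p_i,r_{il},A_{\alpha i},B_{\alpha l}$ with $|U|=j$. There is a positive integer $C$ such that these coefficients have absolute value $\leq H^C$, where $H:=H_j(P)$, at each valued point with $q_j(P)\neq0$. Put $C_0:=2C$.

Now let $\|P\|>H^{2C}$, and take $V:=\{l\in U\mid |g_l|<\|P\|^{1-c_0}\}$. By (\ref{pi}), $|p_i|\leq H^C\|P\|^{-1}$. Hence $|p_i^+|\leq H^C\|P\|^{\deg p_i-1}$, and the first sum in (\ref{null}) has absolute value at most $H^{2C}\|P\|^{D-1}<\|P\|^D$. Choose $\alpha$ with $|y_\alpha|=\|P\|$. Then (\ref{null}) yields $l\in U\setminus V$ with $|f_l|\geq H^{-C}\|P\|^{m_l}\geq\|P\|^{m_l-1}$. As $l\notin V$, the required inequality follows. $\Box$

Fix an integer $c\geq\max(c_0,n+1)$ such that $R_c$ contains $v(z_i)$, $w_l(z_i)$ and $a(z_i)$ for all $i,l$ and all $a\in E_l$. In particular, $R_c$ contains $\vp$ and all the $z_i$ and $y_\alpha$. Put
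$$m_l:=6c(n-l),\qquad 1\leq l\leq n,$$
and fix $f_l,q_j,C_0$ as in Lemma \ref{growth}. Define the finite dimensional affine spaces
$$\Xi_l:=f_lw_l+E_l\subseteq M_l\quad(l<n),\qquad\Xi_n:=v+E_n.$$
If $\xi\in\Xi_l$, then $\xi(z_i)\in R_{m_l+c}$ for all $i$, and $\xi(z_i)=0$ for $i>l$. {\em All the data chosen so far remain fixed until the end of Section 5.}

\begin{lemma}\label{bound}
Let $P:R\to L$ be a valued point with $q_j(P)\neq0$, and let $U\subseteq\{1,\ldots,n-1\}$ have $j$ elements. Let $\l_1,\ldots,\l_n\in L$ and $\xi_l\in\Xi_l$, where the $E_l$-component of $\xi_l$ may have coefficients in the valuation ring of $L$. Put $G_l:=\sum_{i\geq l}\l_i\,\xi_i(z_l)(P)$. Suppose that $\kappa\geq1$ and that, for every $l\in U$,
$$\l_l\neq0,\qquad\max_{i\geq l}|\l_i|\leq\kappa|\l_l|,\qquad|G_l|\leq\kappa\|P\|^c\max_{i>l}|G_i|.$$
Then $\|P\|^c\leq\max\bigl(H_j(P)^{cC_0},\kappa^{2/3}\bigr)$.
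\end{lemma}

{\it Proof}. Suppose that $\|P\|>H_j(P)^{C_0}$, and let $l\in U$ be given by Lemma \ref{growth}. The elements $G_l-\l_l(f_lg_l)(P)$ and $G_i$, $i>l$, have absolute value at most $\kappa|\l_l|\,\|P\|^{m_{l+1}+c}$. Therefore
$$\|P\|^{m_l-c}\leq|f_lg_l|\leq\kappa^2\|P\|^{m_{l+1}+2c},$$
that is, $\|P\|^{3c}\leq\kappa^2$. $\Box$

On an invariant subvariety, the last hypothesis of Lemma \ref{bound} will come from the following standard fact.

\begin{lemma}\label{deriv}
Let $F'\supseteq k$ be a field, $L$ an algebraic extension of the rational function field $F'(t)$, and $\der$ a derivation of $L$ with $\der(F')\subseteq F'$ and $\der(t)\in F'$. Take a nontrivial absolute value on $L$ that is trivial on $F'$. Put $\kappa:=1$ if $|t|>1$. Otherwise put $\kappa:=|\pi|^{-1}$, where $\pi\in F'[t]$ is the monic irreducible polynomial with $|\pi|<1$. Then $|\der u|\leq\kappa|u|$ for all $u\in L$.
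\end{lemma}

{\it Proof}. We may assume that $L$ is algebraically closed. The absolute value is induced by an embedding of $L$ into the field of Puiseux series over $\overline{F'}$ in $T$, where either $T=1/t$, or $T=t-\alpha$ for a root $\alpha$ of $\pi$. In the first case $|\der T|\leq|T|^2$. In the second case $|\der T|\leq1$ and $|T|=|\pi|$. The derivation
$$\sum a_rT^r\mapsto\sum\der(a_r)T^r+\der(T)\sum ra_rT^{r-1}$$
agrees with $\der$ on $\overline{F'}(t)$, hence on $L$, and it satisfies the stated inequality. $\Box$

%%%%%%%%%%%%%%%%%% SECTION 4 %%%%%%%%%%%%%%%%%%%%%%%%

\section{Zeros on the generic fibres and the trace obstruction}

In this section $j$ is fixed, $1\leq j\leq n-1$. We put $K:=K_j$ and $t:=z_{j+1}$, and we work on $X_K:=X\otimes_kK$.

Let $e\in M_j\otimes K$ and let $b\in X_j$ be a zero of $e$. The {\em linearization} of $e$ at $b$ is the map
$$\widetilde{A}_b:T_bX_K\to T_bX_j,\qquad(\widetilde{A}_b\eta)(u):=\eta(e(u)).$$
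The zero $b$ is {\em nondegenerate} if the restriction $A_b$ of $\widetilde{A}_b$ to $T_bX_j$ is invertible. In that case the zero scheme of $e$ in $X_K$ is smooth at $b$, and its tangent space $\ker\widetilde{A}_b$ is complementary to $T_bX_j$. For a vector field $\xi$, put
$$\nu_b:=-A_b^{-1}\widetilde{A}_b\,\xi(b),\qquad h_b:=A_b^{-1}\nu_b.$$
Thus $\nu_b$ is the unique vector in $T_bX_j$ for which $\xi(b)+\nu_b$ is tangent to the zero scheme of $e$. In Section 5, $h_b$ will appear as the first order displacement from $b$ of an invariant subvariety.

{\it Definition}. The pair $(e,\xi)$ is {\bf good} (at level $j$) if $e$ has finitely many zeros on $X_j$, all of them nondegenerate, and for every nonempty set $S$ of these zeros there is $u\in R_c$ with $\sum_{b\in S}h_b(u)\neq0$.

\begin{proposition}\label{good}
Let $e^0=\sum_{l<j}\l_l\xi_l$, where $0\neq\l_l\in k[x]$ and $\xi_l\in\Xi_l$. Then a general pair $(e,\xi)\in(e^0+\Xi_j)\times\Xi_{j+1}$ is good.
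\end{proposition}

{\it Proof}. It suffices to prove this for the affine spaces $\CA$ and $\Xi$ obtained from $e^0+\Xi_j$ and $\Xi_{j+1}$ by extending scalars to $K$. Let $\CZ\subseteq\CA\times X_j$ be the scheme of pairs $(e,b)$ with $e(b)=0$.

{\it Step 1: the map $\CZ\to\CA$ is finite and generically \'etale}. Let $(e,P)$ be a point of $\CZ$ over the fraction field of a discrete valuation ring containing $K$, with $e$ defined over that ring. Apply Lemma \ref{bound} with $U=\{1,\ldots,j\}$, $\l_j=1$, $\l_i=0$ for $i>j$, and $\kappa=1$. Here all $G_l$ are zero, $H_j(P)=1$, and $\l_l(P)\in K^*$ for $l<j$. We obtain $\|P\|=1$. By the valuative criterion $\CZ\to\CA$ is proper. Being affine, it is finite.

At a point $P\in X_j\setminus Y_j$, the $1$-jet of $e|_{X_j}$ is arbitrary. So having a degenerate zero at $P$ is a condition of codimension $j+1$ on $e$. At a point $P\in Y_j$, write $e$ as in (\ref{local}). The $1$-jets of $\mu,p_2,\ldots,p_j$ are arbitrary. The point $P$ is a zero iff all $p_i(P)=0$, and it is then nondegenerate iff $\mu(P)\neq0$ and the $dp_i$ form a basis of $T_P^*Y_j$. So a degenerate zero at $P$ is a condition of codimension $j>\dim Y_j$. Hence the open set $\CA^\circ\subseteq\CA$ of fields without degenerate zeros is nonempty. Its preimage $\CZ^\circ$ is finite and \'etale over it.

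Polynomials of degree $\leq4$ interpolate any $2$-jet at one point together with any $1$-jet at another. So the same count shows that a general $e$ with a prescribed $2$-jet at a point $P_0$ has no degenerate zero other than, possibly, $P_0$.

{\it Step 2: averaging}. The pairs that are not good form a closed subset of $\CA^\circ\times\Xi$. Suppose that this subset is the whole space. The nonempty sets of zeros are parametrized by a finite \'etale cover of $\CA^\circ$. This cover then has a connected component $\CS$ such that $\sum_{b\in S}h_b(u)$ vanishes identically on $\CS\times\Xi$ for all $u\in R_c$. Summing over the fibres of $\CS\to\CA^\circ$, we get
\begin{equation}\label{aver}
\sum_{e(b)=0}\sigma(b)\,h_b(u)=0\qquad(e\in\CA^\circ,\ \xi\in\Xi,\ u\in R_c\otimes K).
\end{equation}
Here $\sigma(b)$ is the number of sets in the fibre over $e$ that contain $b$. It is a locally constant function on $\CZ^\circ$ with nonnegative integer values, and it is not identically zero.

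The part of $\CZ$ lying over a connected component of $X_j\setminus Y_j$, or of $Y_j$, is an affine bundle of total dimension $\dim\CA$. So it is irreducible and maps onto $\CA$. It follows that $\sigma(b)$ depends only on the component containing $b$. We reach a contradiction by showing that $\sigma$ vanishes on each component.

{\it Step 3: $\sigma=0$ on $X_j\setminus Y_j$}. Let $P_0\in X_j\setminus Y_j$. Choose $\xi\in\Xi$ with $\xi(t)(P_0)\neq0$. For $j<n-1$ this is possible by (\ref{Jl}), and for $j=n-1$ we have $\xi(t)=\vp$. Let $u_1,\ldots,u_j\in R_1\otimes K$ be local coordinates on $X_j$ centred at $P_0$. Let $\beta$ be a $K$-linear combination of the generators of $M_j$ with $\beta(P_0)=\der/\der u_1$.

Replacing $e$ by $e+(t-\tau_{j+1})\beta\in\CA$ does not change $e|_{X_j}$, and it adds $-\xi(t)(b)A_b^{-2}\beta(b)$ to $h_b$. So (\ref{aver}) gives
\begin{equation}\label{fold}
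\sum_{e(b)=0}\sigma(b)\,\xi(t)(b)\,\bigl(A_b^{-2}\beta(b)\bigr)(u_1)=0\qquad(e\in\CA^\circ).
\end{equation}
This is an identity of regular functions, so it holds over every extension of $K$.

By Step 1 there is $e_*\in\CA$ whose restriction to $X_j$ has the $2$-jet
$$u_1^2\frac{\der}{\der u_1}+\sum_{i=2}^ju_i\frac{\der}{\der u_i}$$
at $P_0$, and whose other zeros are nondegenerate. Consider $e=e_*-T\beta$ over the field of Puiseux series in a new variable $T$. Since $\CZ\to\CA$ is finite, each zero of $e$ specializes to a zero of $e_*$. Those that do not specialize to $P_0$ are nondegenerate and contribute terms without poles to (\ref{fold}). Exactly two zeros specialize to $P_0$. They satisfy
$$u_1=\pm T^{1/2}+O(T),\qquad u_i=O(T)\quad(i>1),\qquad A_b={\rm diag}(\pm2T^{1/2},1,\ldots,1)+O(T).$$
So they are nondegenerate as well, and {\em each} of them contributes
$$\frac{\sigma(P_0)\,\xi(t)(P_0)}{4T}+O(T^{-1/2})$$
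to (\ref{fold}). Therefore $\sigma(P_0)=0$.

{\it Step 4: $\sigma=0$ on $Y_j$}. Let $e\in\CA^\circ$, and let $b\in Y_j$ be a zero of $e$. Differentiating $\omega(e)=\mu\vp$ at $b$ gives $\omega(A_b\eta)=\mu(b)\eta(\vp)$. Hence $h_b(\vp)=\omega(\nu_b)/\mu(b)$.

Replace $e$ by $e+\rho\vp\beta_j$, where $\rho\in R_1\otimes K$ is general. By (\ref{Ej}) the new field lies in $\CA^\circ$. It has the same zeros on $Y_j$. Near each of them the zero scheme is still $\{\vp=p_2=\cdots=p_j=0\}$, so $\nu_b$ is unchanged. The number $\mu(b)$ becomes $\mu(b)+\rho(b)$. By (\ref{aver}) and Step 3,
$$\sum_{b\in Y_j,\ e(b)=0}\frac{\sigma(b)\,\omega(\nu_b)}{\mu(b)+\rho(b)}=0$$
for general $\rho$. The denominators are pairwise non-proportional, nonconstant affine functions of $\rho$. Thus $\sigma(b)\omega(\nu_b)=0$ for every such $b$. It remains to find, over each component of $Y_j$, a point $(e,b)\in\CZ^\circ$ and a field $\xi\in\Xi$ with $\omega(\nu_b)\neq0$.

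Let $j=n-1$. By (\ref{unim}), $\xi(b)$ is tangent to $X_j$ and $\omega(\xi(b))=1$. So $\nu_b=-\xi(b)$ and $\omega(\nu_b)=-1$ for all choices.

Let $j<n-1$. Choose $b$ in the given component so that the forms in Lemma \ref{coord}.(3) are independent at $b$. This is possible because they are dependent only on a subset of $Y_j$ of dimension $\leq j-2$. Consider the space of vectors tangent to $Y$ at $b$ that annihilate $z_{j+2},\ldots,z_n$. The form $\omega$ is nonzero on it by the choice of $b$. The form $dt$ is nonzero on it since $Y\to\mathbb{A}^{n-j}$ is smooth at $b$. So this space contains a vector $\eta$ with $\eta(t)=1$ and $\omega(\eta)\neq0$.

By prescribing the $1$-jets in (\ref{local}), choose $e\in\CA$ with a nondegenerate zero at $b$ and with $\eta(p_i)=0$ for all $i$. Then $\eta\in\ker\widetilde{A}_b$. By (\ref{Jl}), choose $\xi\in\Xi$ with $\xi(t)(b)\neq0$. Since $\xi\in M_{j+1}\otimes K$, we have $\xi(b)+\nu_b=\xi(t)(b)\,\eta$ and $\omega(\xi(b))=0$. Thus $\omega(\nu_b)\neq0$. This is an open condition on the irreducible part of $\CZ$ over the given component, so it also holds at a point of $\CZ^\circ$. Hence $\sigma$ vanishes identically, a contradiction. $\Box$

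%%%%%%%%%%%%%%%%%% SECTION 5 %%%%%%%%%%%%%%%%%%%%%%%%

\section{Existence of a simple derivation}

The aim of this section is Theorem \ref{exist}, on which all our results rest.

Let $\xi_l\in\Xi_l$ for $1\leq l\leq n$. Let $\L_1,\ldots,\L_{n-1}\in k[x]$ be polynomials of degrees $N_l$ such that
\begin{equation}\label{sqfree}
1\leq N_1\leq\cdots\leq N_{n-1},\qquad\L_1\cdots\L_{n-1}\mbox{ is squarefree}.
\end{equation}
Define
$$e_1:=\xi_1,\qquad e_{j+1}:=\xi_{j+1}+\L_je_j,\qquad\d:=e_n.$$
Then $\d=\sum_{l=1}^n\l_l\xi_l\in v+M$, where $\l_l:=\L_l\cdots\L_{n-1}$ and $\l_n:=1$. For these $\l_l$, evaluated at a valued point $P$, the elements $G_l$ of Lemma \ref{bound} are $\d(z_l)(P)$. Fix $0\neq q_0\in R$ vanishing on $\Sigma_1$, and put $q:=q_0q_1\cdots q_{n-1}$.

\begin{lemma}\label{basis}
Let $\gp$ be a nonzero $\d$-stable prime ideal with $q\notin\gp$, and let $L$ be the fraction field of $R/\gp$. Then $z_{j+1},\ldots,z_n$ is a transcendence basis of $L$ over $k$ for some $j$ with $1\leq j\leq n-1$.
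\end{lemma}

{\it Proof}. We compute in $L$. Since $\gp\notin\Sigma_1$, the field $L$ is algebraic over $k(z_1,\ldots,z_n)$ and $\d(x)=\vp\neq0$. So $x$ is transcendental over $k$. Let $r$ be the least index such that $z_r$ is transcendental over $F':=k(z_{r+1},\ldots,z_n)$. Then $L$ is algebraic over $F'(z_r)$.

Suppose that $z_{r'}$ is algebraic over $k(z_{r'+1},\ldots,z_n)$ for some $r'>r$. Necessarily $r'<n$. Take an absolute value on $L$ that is trivial on $F'$ and has $|z_r|>1$. Let $P:R\to L$ be the resulting valued point, so that $\|P\|>1$.

Choose a transcendence basis of $F'$ among $z_{r+1},\ldots,z_n$ and adjoin $z_r$ to it. With the corresponding partial derivatives $\der_i$ we have $\d=\sum_i\d(z_i)\der_i$ on $L$. By Lemma \ref{deriv},
$$|\d(z_l)|\leq\|P\|^c\max_{i\geq r}|\d(z_i)|\qquad(l<r).$$
Differentiating the minimal equation of $z_{r'}$ expresses $\d(z_{r'})$ as an $F'$-linear combination of the $\d(z_i)$, $i>r'$. So $|\d(z_{r'})|\leq\max_{i>r'}|\d(z_i)|$. Finally, $q_r$ and all $\l_l$ are nonzero elements of $F'$, whence $H_r(P)=|\l_l|=1$. Lemma \ref{bound}, with $U=\{1,\ldots,r-1\}\cup\{r'\}$ and $\kappa=1$, gives $\|P\|=1$, a contradiction.

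Thus $z_r,\ldots,z_n$ is a transcendence basis of $L$, and $r\geq2$ because $\gp\neq0$. $\Box$

\begin{proposition}\label{trace}
Let $1\leq j\leq n-1$, and suppose that $e_j$ has finitely many zeros on $X_j$, all nondegenerate. There is a number $N(e_j)$, {\bf independent} of $\L_j,\ldots,\L_{n-1}$ and $\xi_{j+1},\ldots,\xi_n$, with the following property. If $N_j\geq N(e_j)$ and the pair $(e_j,\xi_{j+1})$ is good, then there is no $\d$-stable prime ideal $\gp$ such that $z_{j+1},\ldots,z_n$ is a transcendence basis of the fraction field $L$ of $R/\gp$.
\end{proposition}

{\it Proof}. Write $e:=e_j$, $K:=K_j$ and $F_j=F'(x)$, where $F':=k(z_{j+1},\ldots,z_{n-1})$. Let $\der_i$, $i>j$, be the extensions of $\der/\der z_i$ to $K$. Suppose that $\gp$ exists. The $F_j$-embeddings $L\to K$ give a nonempty finite set of distinct points of $X_j$, which we call the {\em sheets}. Each sheet $P$ satisfies
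\begin{equation}\label{inv}
\d(u)(P)=\sum_{i>j}\d(z_i)(P)\,\der_i(u(P))\qquad(u\in R),
\end{equation}
because both sides define derivations $L\to K$ that agree on $F_j$. The sum $\Tr(u):=\sum_Pu(P)$ over all sheets lies in $F'(x)$.

{\it Step 1: the traces lie in a fixed finite dimensional space}. Take any nontrivial absolute value on $K$ that is trivial on $F'$, and let $\kappa$ be as in Lemma \ref{deriv}, with $t=x$. By (\ref{inv}) and that lemma, at each sheet
$$|\d(z_l)|\leq\kappa\|P\|^c\max_{i>j}|\d(z_i)|\qquad(l\leq j).$$
If $|x|>1$, then $|\l_1|\geq\cdots\geq|\l_n|$ and $H_j(P)=|x|$. If $|x|\leq1$, then $H_j(P)=|q_j|^{-1}$, and $\kappa^{-1}\leq|\l_l|\leq1$ because $\l_l$ is squarefree. In both cases Lemma \ref{bound} applies with $U=\{1,\ldots,j\}$.

Let $u\in R_c$. At a finite place of $F'(x)$ we obtain $|q_j^{cC_0}\Tr(u)|\leq\kappa^{2/3}<\kappa$. So $q_j^{cC_0}\Tr(u)$ has no finite poles and is a polynomial in $x$. At infinity we obtain $\|P\|\leq|x|^{C_0}$, so this polynomial has degree at most $cC_0(1+\deg_xq_j)$. Thus $\Tr(R_c)$ lies in a fixed finite dimensional $F'$-subspace of $K$, whatever the number of sheets.

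{\it Step 2: each sheet is close to a zero of $e$}. From now on we use one absolute value on $K$, fixed in advance, that is trivial on $F'$ and has $|x|>1$. We write $O(\gamma)$ for a quantity of absolute value at most $|x|^C\gamma$, where $C$ depends only on $e$ and on the data fixed in Sections 2 and 3. For points $Q,Q'$ of $X_j$, put $|Q-Q'|:=\max_\alpha|y_\alpha(Q)-y_\alpha(Q')|$. Let $\ve:=\L_j^{-1}$, so that $|\ve|=|x|^{-N_j}$. We have
$$\l_{j+1}^{-1}\d=\L_je+\zeta,\qquad\zeta:=\xi_{j+1}+\sum_{i>j+1}(\L_{j+1}\cdots\L_{i-1})^{-1}\xi_i.$$
By (\ref{sqfree}), the coefficients in the last sum have absolute value $\leq|\ve|$. For $Q\in X_j$, put
$$\Phi_\alpha(Q):=\sum_{i>j}\zeta(z_i)(Q)\,\der_i(y_\alpha(Q))-\zeta(y_\alpha)(Q).$$
Since $e(z_i)=0$ for $i>j$, equation (\ref{inv}) gives, for each sheet $P$,
\begin{equation}\label{slow}
e(y_\alpha)(P)=\ve\,\Phi_\alpha(P).
\end{equation}
The $\xi_i$ range over fixed finite dimensional spaces, and the $\der_i$ do not increase absolute values. So, for points $Q,Q'$ of norm $O(1)$,
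\begin{equation}\label{lip}
\Phi_\alpha(Q)=O(1),\qquad\Phi_\alpha(Q)-\Phi_\alpha(Q')=O(|Q-Q'|).
\end{equation}
By Step 1, the sheets have norm $O(1)$.

Let $B$ be the set of zeros of $e$ on $X_j$. For $b\in B$, form $\nu_b$ and $h_b$ from the pair $(e,\xi_{j+1})$. The tangent vectors at $b$ given by $u\mapsto\der_i(u(b))$, $u\in R$, lie in $\ker\widetilde{A}_b$, because $e(u)(b)=0$. They are dual to $dz_{j+1},\ldots,dz_n$. Hence
$$\nu_b(u)=\sum_{i>j}\xi_{j+1}(z_i)(b)\,\der_i(u(b))-\xi_{j+1}(u)(b),$$
and therefore
\begin{equation}\label{Phib}
\Phi_\alpha(b)=\nu_b(y_\alpha)+O(|\ve|).
\end{equation}

Since all zeros are nondegenerate, the functions $e(y_\alpha)$ generate the ideal of $B$ in $K[X_j]$. This ideal contains the finitely many products $\prod_{b\in B}\bigl(y_{\alpha(b)}-y_{\alpha(b)}(b)\bigr)$, one for each choice of indices $\alpha(b)$. By (\ref{slow}) and (\ref{lip}), $\prod_{b\in B}|P-b|=O(|\ve|)$ for each sheet $P$. At most one factor is smaller than the least distance between two points of $B$. So, if $N_j$ is large, each sheet $P$ has a unique nearest point $b\in B$, and $|P-b|=O(|\ve|)$.

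{\it Step 3: the first order displacement}. Let $b\in B$ and $u\in R_c$. Choose $\gamma_\alpha\in K$, depending linearly on $u$, such that $(A_b^{-1}\eta)(u)=\sum_\alpha\gamma_\alpha\eta(y_\alpha)$ for all $\eta\in T_bX_j$. The function $u-u(b)-\sum_\alpha\gamma_\alpha e(y_\alpha)$ on $X_j$ vanishes to second order at $b$. So it is a polynomial in the $y_\alpha-y_\alpha(b)$ without terms of degree $<2$. For points $Q,Q'$ at distance $O(|\ve|)$ from $b$, this gives
\begin{equation}\label{taylor}
u(Q)-u(Q')=\sum_\alpha\gamma_\alpha\bigl(e(y_\alpha)(Q)-e(y_\alpha)(Q')\bigr)+O(|\ve|\,|Q-Q'|).
\end{equation}
Let $P,P'$ be sheets with the same nearest zero $b$. Taking for $u$ each of $y_1,\ldots,y_s$ and using (\ref{slow}) and (\ref{lip}), we get $|P-P'|=O(|\ve|\,|P-P'|)$. For large $N_j$ this forces $P=P'$. So the sheets correspond bijectively to a nonempty subset $S\subseteq B$.

Next take $Q=P$ and $Q'=b$ in (\ref{taylor}). By (\ref{slow})--(\ref{Phib}), $u(P)-u(b)=\ve h_b(u)+O(|\ve|^2)$. Summing over the sheets, we obtain
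\begin{equation}\label{final}
\Tr(u)-\sum_{b\in S}u(b)=\ve\sum_{b\in S}h_b(u)+O(|\ve|^2)\qquad(u\in R_c).
\end{equation}

{\it Step 4: the contradiction}. By Step 1, there is a finite dimensional $F'$-subspace $W\subseteq K$, depending only on $e$ and the fixed data, that contains $\Tr(u)$, $u(b)$ and $h_b(u)$ for all $u\in R_c$, $b\in B$ and $\xi_{j+1}\in\Xi_{j+1}$. Nonzero elements with distinct absolute values are linearly independent over $F'$. So the absolute value takes only finitely many values on $W$. Hence, for large $N_j$, an element of $W$ that is $O(|\ve|)$ is zero.

The left side of (\ref{final}) is such an element, so it vanishes. Then (\ref{final}) shows that $\sum_{b\in S}h_b(u)=O(|\ve|)$, and so this sum vanishes too, for all $u\in R_c$. This is impossible, since the pair $(e,\xi_{j+1})$ is good. Each lower bound imposed on $N_j$ depended only on $e$ and the fixed data. $\Box$

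\begin{theorem}\label{exist}
{\rm (Existence of a simple derivation)} Let $R$ be a finitely generated regular $k$-domain of dimension $n\geq2$, and let $v$ be a unimodular $k$-derivation of $R$. Then $R$ has a simple $k$-derivation $\d$. It can be chosen so that $v+r(\d-v)$ is unimodular for every $r\in R$.
\end{theorem}

{\it Proof}. We choose $\xi_1,\L_1,\xi_2,\L_2,\ldots,\xi_{n-1},\L_{n-1},\xi_n$ in this order.

Let $1\leq j\leq n-1$, and suppose that all terms preceding $\xi_j$ have been chosen. Apply Proposition \ref{good} to $e^0=\L_{j-1}e_{j-1}$, with $e^0=0$ if $j=1$. It gives a nonempty open set $O_j\subseteq\Xi_j\times\Xi_{j+1}$ such that $(e^0+\xi_j,\xi_{j+1})$ is good for each $k$-point $(\xi_j,\xi_{j+1})$ of $O_j$. Choose $\xi_j$ in the projection of $O_j$ to $\Xi_j$. If $j>1$, require also that $(\xi_{j-1},\xi_j)\in O_{j-1}$. Both conditions define nonempty open subsets of $\Xi_j$, the second one by the choice of $\xi_{j-1}$. Then choose $\L_j$ of degree $N_j\geq N(e_j)$ in accordance with (\ref{sqfree}).

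Finally, by Lemma \ref{move}, choose $\xi_n$ so that $(\xi_{n-1},\xi_n)\in O_{n-1}$ and no $\d$-stable prime ideal contains $q$. All pairs $(e_j,\xi_{j+1})$ are now good. By Lemma \ref{basis} and Proposition \ref{trace}, $\d$ has no nonzero stable prime ideal, so it is simple. The last assertion follows from (\ref{unim}), as $\d-v\in M$. $\Box$

%%%%%%%%%%%%%%%%%% SECTION 6 %%%%%%%%%%%%%%%%%%%%%%%%

\section{Simple derivations of algebras essentially of finite type}

We now deduce the results listed in the Introduction. We use the fact that a simple derivation of a domain stays simple on each nonzero localization.

{\it Proof of Theorem \ref{main}}. $(2\Leftrightarrow3)$: Unimodular $k$-derivations correspond to surjections $\Omega_{R/k}\to R$, and these split.

$(1\Rightarrow2)$: By Theorem \ref{Seid}, $R$ is a regular domain. A simple derivation of $R$ is nonzero because $R$ is not a field. Hence it is unimodular.

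$(3\Rightarrow1)$: Write $R=S^{-1}A$, where $A\subseteq R$ is finitely generated. The module $\Omega_{R/k}$ is projective and maps onto $R$. After inverting one element of $S$, we may assume that $\Omega_{A/k}$ is projective and maps onto $A$. So $A$ is a regular domain of positive dimension with a unimodular $k$-derivation $v$. If $\dim A\geq2$, apply Theorem \ref{exist} and localize. If $\dim A=1$, then $v$ itself is simple. Indeed, if a maximal ideal $\gp$ were stable, then $v$ would induce the zero derivation on the finite extension $A/\gp$ of $k$, and so $v(A)\subseteq\gp$. $\Box$

The next corollary is the counterpart in characteristic zero of the existence results of \cite{Yuan, Bav}, which concern derivations of rings rather than of algebras.

\begin{corollary}\label{ring}
Suppose that $k$ is not algebraic over $\mathbb{Q}$. A $k$-algebra $R$ essentially of finite type has a simple derivation iff it is differentiably simple.
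\end{corollary}

{\it Proof}. Only the `if' part needs proof. By Theorem \ref{Seid}, $R$ is a localization of a finitely generated regular $k$-domain $A'$. Choose a subfield $k_0\subseteq k$ and an element $t\in k$, transcendental over $k_0$, such that $k$ is algebraic over $k_0(t)$. Then $A'=A\otimes_{k_1}k$ for a finite extension $k_1\subseteq k$ of $k_0(t)$ and a finitely generated regular $k_1$-domain $A$.

Since $A$ is smooth over $k_0(t)$, the derivation $d/dt$ extends to a $k_0$-derivation of $A$. This derivation is unimodular, as it sends $t$ to $1$. The algebra $A$ is essentially of finite type over $k_0$, so it has a simple derivation $\d$ by Theorem \ref{main} (if $A$ is a field, any derivation will do). The domain $A'$ is a union of finite \'etale extensions of $A$, so $\d$ extends to $A'$. Each nonzero ideal of $A'$ meets $A$ nontrivially. Hence $\d$ is simple on $A'$, and therefore on $R$. $\Box$

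\begin{corollary}\label{chern}
Let $k$ be algebraically closed, and let $X=\Spec R$ be a smooth irreducible affine variety of dimension $n\geq1$. Then $R$ has a simple $k$-derivation iff $c_n(\Omega_{R/k})=0$ in $\CH^n(X)$. This is the case if $X$ is a complete intersection in an affine space, or if $X$ is uniruled.
\end{corollary}

{\it Proof}. Murthy's theorem \cite{Murthy} says that a projective $R$-module of rank $n$ has a direct summand isomorphic to $R$ iff its $n$-th Chern class vanishes in $\CH^n(X)$. So the criterion follows from Theorem \ref{main}. For a complete intersection, $\Omega_{R/k}$ is stably free. If $X$ is uniruled, a general point lies on an affine rational curve and hence has zero class. The points of any dense open set generate $\CH^n(X)$, so this group is zero. $\Box$

\begin{corollary}\label{examples}
\begin{enumerate}
\item For each regular domain $R$ essentially of finite type over $k$, the algebra $R[t]$ has a simple $k$-derivation.
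\item Let $k\subseteq\mathbb{R}$ and $n\geq1$. The algebra $k[t_0,\ldots,t_n]/(t_0^2+\cdots+t_n^2-1)$ has a simple $k$-derivation iff $n$ is odd.
\end{enumerate}
\end{corollary}

{\it Proof}. 1. The derivation $\der/\der t$ is unimodular.

2. For odd $n$, the derivation $\sum_i(t_{2i+1}\,\der/\der t_{2i}-t_{2i}\,\der/\der t_{2i+1})$ is unimodular. For even $n$, each continuous vector field on the real $n$-sphere has a zero. $\Box$

Our last result shows that the obstruction in Corollary \ref{chern} disappears in a given dimension only if all zero-cycles do.

\begin{corollary}\label{BB}
Let $k$ be algebraically closed and $n\geq2$. The following statements are equivalent.
\begin{enumerate}
\item Each finitely generated regular $k$-domain of dimension $n$ has a simple $k$-derivation.
\item $\CH^n(X)=0$ for each smooth affine $k$-variety $X$ of dimension $n$.
\end{enumerate}
\end{corollary}

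{\it Proof}. $(2\Rightarrow1)$: This follows from Corollary \ref{chern}.

$(1\Rightarrow2)$: By Corollary \ref{chern}, $c_n(T_X)=0$ for each smooth affine $n$-fold $X$. We compute in Chow groups with rational coefficients, where pull-back along a finite flat surjection is injective.

Let ${\cal L}$ be a line bundle on $X$ and $\ell:=c_1({\cal L})$. A general section of ${\cal L}^2$ defines a smooth double cover of $X$. The total Chern class of its tangent bundle is the pull-back of $c(T_X)(1+\ell)(1+2\ell)^{-1}$. So the part of degree $n$ of this expression vanishes. Replacing ${\cal L}$ by ${\cal L}^r$ and taking the coefficient of $r^n$, we get $\ell^n=0$. By polarization, each product of $n$ divisor classes on a smooth affine $n$-fold is zero.

Let ${\cal E}$ be a vector bundle on $X$. Cutting its flag bundle by general hypersurfaces of large degree gives a smooth variety that is finite and surjective over $X$ (see \cite{KV}). On this variety ${\cal E}$ has a filtration with line bundles as quotients. Hence $c_n({\cal E})=0$. For a point $P\in X$, the class of ${\cal O}_P$ in $K_0(X)$ is the difference of a vector bundle and a trivial bundle, and $c_n({\cal O}_P)=\pm(n-1)!\,[P]$. So $\CH^n(X)$ is a torsion group. It is also torsion free, by the affine form of Roitman's theorem (see \cite{Murthy}). $\Box$

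{\it Remark}. For $k=\mathbb{C}$ and $n=2$, statement 2 is false by Mumford's theorem \cite{Mumford}. So in Corollary \ref{ring} one cannot require the derivation to be $k$-linear. For $k=\overline{\mathbb{Q}}$, statement 2 would follow from the Bloch--Beilinson conjectures. None of our results depends on these conjectures.

\begin{thebibliography}{99}

\bibitem{Archer} J. Archer, Derivations on commutative rings and projective modules over skew polynomial rings, Ph.D. thesis, University of Leeds, 1981.

\bibitem{Bav} V. V. Bavula, Simple derivations of differentiably simple Noetherian commutative rings in prime characteristic, {\em Trans. Amer. Math. Soc.} {\bf 360} (2008), 4007--4027.

\bibitem{BLL} P. Brumatti, Y. Lequain and D. Levcovitz, Differential simplicity in polynomial rings and algebraic independence of power series, {\em J. London Math. Soc.} (2) {\bf 68} (2003), 615--630.

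\bibitem{Cout} S. C. Coutinho, $d$-simple rings and simple ${\cal D}$-modules, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 125} (1999), 405--415.

\bibitem{CL} S. C. Coutinho and D. Levcovitz, On the differential simplicity of affine rings, {\em Proc. Amer. Math. Soc.} {\bf 142} (2014), 1701--1704.

\bibitem{CP} S. C. Coutinho and J. V. Pereira, On the density of algebraic foliations without algebraic invariant sets, {\em J. Reine Angew. Math.} {\bf 594} (2006), 117--135.

\bibitem{GW} K. R. Goodearl and R. B. Warfield, {\em An introduction to noncommutative Noetherian rings}, 2nd ed., Cambridge University Press, 2004.

\bibitem{Harper} L. R. Harper, On differentiably simple algebras, {\em Trans. Amer. Math. Soc.} {\bf 100} (1961), 63--72.

\bibitem{Hart} R. Hart, Derivations on regular local rings of finitely generated type, {\em J. London Math. Soc.} (2) {\bf 10} (1975), 292--294.

\bibitem{Jaoui} R. Jaoui, On the density of strongly minimal algebraic vector fields, arXiv:2301.06362.

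\bibitem{Jordan} D. A. Jordan, Differentially simple rings with no invertible derivatives, {\em Quart. J. Math. Oxford} (2) {\bf 32} (1981), 417--424.

\bibitem{Jou} J.-P. Jouanolou, {\em \'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem{KV} A. Kresch and A. Vistoli, On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map, {\em Bull. London Math. Soc.} {\bf 36} (2004), 188--192.

\bibitem{Mumford} D. Mumford, Rational equivalence of $0$-cycles on surfaces, {\em J. Math. Kyoto Univ.} {\bf 9} (1969), 195--204.

\bibitem{Murthy} M. P. Murthy, Zero cycles and projective modules, {\em Ann. of Math.} (2) {\bf 140} (1994), 405--434.

\bibitem{Posner} E. C. Posner, Differentiably simple rings, {\em Proc. Amer. Math. Soc.} {\bf 11} (1960), 337--343.

\bibitem{Seid} A. Seidenberg, Differential ideals in rings of finitely generated type, {\em Amer. J. Math.} {\bf 89} (1967), 22--42.

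\bibitem{SS} P. Shukla and S. Singh, Classes of non-invertible simple derivations of $k[x_1,\ldots,x_n]$, arXiv:2611.21018.

\bibitem{Sontag} E. D. Sontag, Universal nonsingular controls, {\em Systems Control Lett.} {\bf 19} (1992), 221--224.

\bibitem{Wasow} W. Wasow, {\em Asymptotic expansions for ordinary differential equations}, Interscience, 1965.

\bibitem{Yuan} S. Yuan, Differentiably simple rings of prime characteristic, {\em Duke Math. J.} {\bf 31} (1964), 623--630.

\end{thebibliography}

\end{document}
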